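\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,indentfirst}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{thmnonum}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{q}[lemma]{Question}

\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title{Minimal extensions of fields and primitive permutation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the simple rings that contain a given field $K$ as a maximal subring and are algebraic as $K$-bimodules. The last condition is automatic when $K$ is uncountable and the dimension is less than $|K|$. Apart from fields and rings of differential operators, these rings come from primitive permutation groups with finite suborbits, through an infinite version of Brauer's factor sets. In particular, fields can have non-artinian simple minimal extensions in every characteristic, which answers a question of Dorsey and Mesyan. We also prove that an affine algebra over an uncountable field satisfies a polynomial identity as soon as one of its maximal subalgebras does.
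\end{abstract}

\section{Introduction}

Our rings are associative and unital, and subrings contain the identity. We call $S$ a \emph{minimal extension} of $R$ when $R$ is a maximal subring of $S$. It is an \emph{ideal extension} if $S=R\oplus I$ for some ideal $I$ of $S$. We write $C_S(\cdot)$ for centralizers, $[s,t]$ for $st-ts$, and PI for ``satisfying a polynomial identity''. Dimensions over a noncentral subfield are taken on the left.

Ferrand and Olivier \cite{FO} determined the commutative minimal extensions of a field, and Dobbs and Shapiro \cite{DS} treated integral domains. For maximal subalgebras of finite-dimensional algebras, see Racine \cite{Ra} and Iovanov and Sistko \cite{IS}. Klein \cite{Kl} and Laffey \cite{La} proved that finiteness passes from a maximal subring to the whole ring, and Lee and Liu \cite{LL} did the same for finite dimensionality. More recently, Azarang \cite{Az1,Az2} has studied the ideal theory of maximal subrings and the maximal subrings of division rings.

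Dorsey and Mesyan \cite[Theorem 5.1]{DM} sorted the minimal extensions of a prime ring $R$ into five types. Four of these are ideal extensions, described in terms of minimal rngs over $R$. The fifth, type (P), consists of the prime extensions whose nonzero ideals all meet $R$, and for it no structure theory is given. Over a field, type (P) simply means that the extension is a simple ring. They ask in \cite[Section 6]{DM} whether such an extension of a field can be non-artinian, or a centrally infinite division ring, or a matrix ring over one.

This article is about type (P) for commutative $R$. In Section~\ref{comm} we show that a noncommutative extension of this type can exist only when $R$ is a field $K$. In Section~\ref{alg} we call an extension $S$ of $K$ \emph{algebraic} if, for all $s\in S$ and $a\in K$, the elements $s,sa,sa^2,\dots$ span a finite-dimensional left $K$-space. A minimal extension is algebraic once a single element outside $K$ has this property. It is also algebraic whenever $K$ is uncountable and $\dim_K S<|K|$.

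In Section~\ref{factor} we attach a ring $\B(L,G,\alpha)$ to a Galois extension $L/K$, a group $G$ of automorphisms of $L$ that contains and commensurates $\Gal(L/K)$, and a factor set $\alpha$. Its elements are $G$-equivariant matrices indexed by $X=G/\Gal(L/K)$. For finite $X$ this is Brauer's classical presentation of a central simple algebra \cite[Chapter II]{Ja}. For $\alpha=1$ it is essentially a Galois ring of Futorny and Ovsienko \cite{FuO}. Section~\ref{main} proves our main result.

\begin{thmnonum}
Let $K$ be a field. The simple algebraic minimal extensions of $K$ are, up to $K$-isomorphism, precisely the rings in the following four disjoint classes.
\begin{enumerate}
\item[\rm(F)] Finite field extensions of $K$ with no intermediate fields.
\item[\rm(D)] $K[z;\delta]$, where $\operatorname{char}K=0$ and $\delta$ is a nonzero derivation of $K$.
\item[\rm(D$_p$)] $K[z;\delta]/(z^p-b)$, where $\operatorname{char}K=p$, $\delta\neq0$, $\delta^p=0$, $b\in K$ and $\delta(b)=0$.
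\item[\rm(G)] $\B(L,G,\alpha)$, where $G$ is strongly primitive on $X$.
\end{enumerate}
The extension determines the line $K\delta$, the pair $(L,G)$, and the equivalence class of $\alpha$, wherever these occur.
\end{thmnonum}

No group is present in the hypotheses, so the task is to recover one from the ring. In this respect the theorem resembles the description of Cartan subalgebras by Feldman and Moore \cite{FM}. There, however, a conditional expectation and a large normalizer are assumed. Here the expectation and the symmetry both have to be deduced from minimality.

Section~\ref{examples} shows that every closed strongly primitive group with finite suborbits occurs in class (G), in every characteristic. This answers the question on non-artinian simple extensions. We also list all the simple minimal extensions of $\RR$ and of $\CC$ of dimension less than the continuum. Finally, in Section~\ref{pi} we prove a counterpart of the theorems of Klein, Laffey, and Lee and Liu for infinite-dimensional algebras.

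\begin{thmnonum}
Let $k$ be a field and $S$ a $k$-algebra with $\dim_kS<|k|$, for instance a finitely generated algebra over an uncountable field. If some maximal subalgebra of $S$ is PI, then $S$ is PI.
\end{thmnonum}

We do not classify the non-algebraic minimal extensions of a field. Nor do we settle in general the two questions of \cite{DM} on centrally infinite division rings. For $\RR$ and $\CC$ we answer them negatively in dimensions below the continuum. A related existence problem for division rings is posed by Bavula and Blacher \cite[Problem 5.10]{BB}.

\section{Minimal extensions of commutative rings}\label{comm}

We shall use the following device repeatedly; compare \cite{Az1}. If $S$ is a minimal extension of $R$ and $A$ is a right ideal of $S$ with $RA\subseteq A$, then $R+A$ is a subring. Hence either $A\subseteq R$ or $R+A=S$.

Note also that if $R$ is commutative and $S$ is not, then $C_S(R)=R$. Otherwise $R$ would be central, and $S=R[s]$ would be commutative.

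\begin{thm}\label{reduction}
Let $S$ be a minimal extension of a commutative ring $R$, and let $\cc$ be the largest ideal of $S$ contained in $R$. Then at least one of the following holds.
\begin{enumerate}
\item $S/\cc$ is commutative.
\item $S/\cc$ is an ideal extension of $R/\cc$.
\item $R/\cc$ is a field and $S/\cc$ is simple.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume that $\cc=0$ and that the first two alternatives fail. Then every nonzero ideal $I$ of $S$ meets $R$ nontrivially and satisfies $R+I=S$. In particular $S/I$ is commutative, so $I$ contains the nonzero ideal $J$ generated by $[S,R]$. If $J^2=0$, then $J\cap R$ is a nonzero ideal of $R+J=S$, contrary to $\cc=0$. So $J^2\ne0$, and $S$ is prime. The identity
\[
t[s,r]=[ts,r]-[t,r]s
\]
shows that $J$ is generated by $[S,R]$ as a right ideal. By symmetry the same holds on the left.

Let $0\ne c\in R$. If $cS\subseteq R$, then $c[s,r]=[cs,r]=0$ for all $s\in S$ and $r\in R$. This gives $cJ=0$, which is impossible. Hence $S=R+cS$, and likewise $S=R+Sc$. It follows that $[S,R]\subseteq cS\cap Sc$, and so
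\begin{equation}\label{divisible}
J\subseteq cS\cap Sc\qquad(0\neq c\in R).
\end{equation}
Moreover $R$ is a domain, since $cd=0$ with $d\neq0$ would give $cS=c(R+dS)\subseteq R$.

Choose $0\ne d\in J\cap R$. By \eqref{divisible} we can write $d=d^2s=s'd^2$. Then $e=ds=s'd$ is an idempotent with $ed=de=d$. For $r\in R$ we have $er=s'rd=ere$ and $re=drs=ere$. Thus $e\in C_S(R)=R$, and so $e=1$.

Therefore $d$ is a unit, $J=S$, and $S$ is simple. By \eqref{divisible}, each nonzero $c\in R$ is invertible in $S$. Its inverse centralizes $R$, and so lies in $R$.
\end{proof}

\begin{cor}
If a commutative domain $R$ has a noncommutative minimal extension $S$ of type {\rm(P)}, then $R$ is a field and $S$ is simple.
\end{cor}

\begin{proof}
As above, $\cc\,[S,R]=0$. Since $S$ is prime and $[S,R]\neq0$, we get $\cc=0$. Now apply Theorem~\ref{reduction}.
\end{proof}

\section{Algebraic extensions of fields}\label{alg}

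Let $K$ be a subfield of a ring $S$. For $s\in S$, the bimodule $KsK$ is isomorphic to the commutative ring
\[
A_s=(K\otimes_{\ZZ}K)/\ann(s),
\]
which we regard as a $K$-algebra through the left factor.

\begin{defn}
An element $s$ is \emph{$K$-algebraic} if $A_s$ is an algebraic $K$-algebra. The extension $S$ is \emph{algebraic} if all its elements are $K$-algebraic.
\end{defn}

Equivalently, $KsB$ is finite-dimensional for each finitely generated subring $B$ of $K$. It suffices to check this for the subrings generated by one element, so the definition agrees with the one in the introduction.

\begin{lemma}
The $K$-algebraic elements form a subring containing $K$. Hence a minimal extension of $K$ either is algebraic or has no $K$-algebraic elements outside $K$.
\end{lemma}

\begin{proof}
Only products need comment. Let $s,t$ be $K$-algebraic, with $t\neq0$, and let $a\in K$. Choose a basis $t=t_1,\dots,t_m$ of $\sum_nKta^n$. Let $B$ be the subring generated by the entries of the matrix of right multiplication by $a$ in this basis. Then every $sta^n$ lies in the finite-dimensional space $\sum_j(KsB)t_j$.
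\end{proof}

The next argument is a multiplicative form of Amitsur's cardinality trick \cite{Am}. It uses the following unit theorem \cite{Sa}: in a finitely generated commutative domain over a field $K$, the unit group is finitely generated modulo the units algebraic over $K$.

\begin{prop}\label{small}
If $K$ is uncountable and $\dim_KS<|K|$, then $S$ is algebraic.
\end{prop}

\begin{proof}
Suppose that some $c=1\otimes a\in A_s$ is transcendental over $K$. Factor out a prime ideal disjoint from $K[c]\setminus\{0\}$. We obtain a domain $A$ in which $c$ is still transcendental. The image $K'$ of $1\otimes K$ is a subfield of $A$ with $|K'|=|K|$. Let $K_0$ be the subfield of elements of $K'$ that are algebraic over $K$, and put $\lambda=\max(\aleph_0,\dim_KA)<|K|$.

The algebra $A$ is a directed union of at most $\lambda$ finitely generated subalgebras. By the unit theorem, $K_0^\times$ has index at most $\lambda$ in $K'^\times$. The elements $c+b$, for $b\in K_0$, lie in distinct cosets, so $|K_0|\le\lambda$. Hence $|K'|\le\lambda$, a contradiction.
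\end{proof}

Our first examples are the familiar rings $K[z;\delta]$, in which $za=az+\delta(a)$.

\begin{lemma}\label{diff}
The rings of classes {\rm(D)} and {\rm(D$_p$)} are simple algebraic minimal extensions of $K$. Each of them determines the line $K\delta$.
\end{lemma}

\begin{proof}
In characteristic $p$ the element $z^p-b$ is central, so the quotient has basis $1,z,\dots,z^{p-1}$. In that case all degrees below are less than $p$.

Choose $c$ with $\delta(c)\neq0$. If $f$ has degree $n>0$ and leading coefficient $a$, then $[f,c]$ has degree $n-1$ and leading coefficient $na\delta(c)$. So a subbimodule containing $f$ contains $K+Kz+\dots+Kz^n$. This proves both simplicity and minimality.

The spaces $K+Kz+\dots+Kz^n$ are finite-dimensional subbimodules, so the extension is algebraic. Finally, the elements $f$ with $[f,K]\subseteq K$ are those of $K+Kz$, and they induce exactly the derivations in $K\delta$.
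\end{proof}

\section{Rings defined by factor sets}\label{factor}

Fix an algebraic closure $\Omega$ of $K$, and let $\iota$ be the inclusion of $K$ in $\Omega$.

\begin{defn}
A \emph{Galois datum} over $K$ is a pair $(L,G)$, where $L\subseteq\Omega$ is a Galois extension of $K$ and $G$ is a group of automorphisms of $L$ containing $H=\Gal(L/K)$. We require that the set of embeddings $X=\{g|_K:g\in G\}$ have two properties:
\begin{enumerate}
\item every orbit of $H$ on $X$ is finite;
\item the fields $x(K)$, for $x\in X$, generate $L$.
\end{enumerate}
\end{defn}

The group $G$ acts faithfully and transitively on $X$ by composition, and the stabilizer of $\iota$ is $H$. So $G$ is a permutation group with finite suborbits. It is determined by $X$, since an automorphism of $L$ belongs to $G$ exactly when its restriction to $K$ belongs to $X$.

Following Wielandt \cite{Wi}, we call a transitive group $G$ on a set $X$ \emph{strongly primitive} if $|X|>1$ and the only $G$-invariant preorders on $X$ are equality and $X\times X$. This says that a point stabilizer is a maximal submonoid of $G$. It is the same as primitivity if $X$ is finite, if $G$ is torsion, or if every orbit on $X\times X$ is symmetric, since invariant preorders are then equivalence relations.

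\begin{defn}
A \emph{factor set} for $(L,G)$ is a $G$-equivariant map $\alpha:X^3\to L^\times$ such that $\alpha(x,x,y)=\alpha(x,y,y)=1$ and
\begin{equation}\label{cocycle}
\alpha(x,y,z)\,\alpha(x,z,w)=\alpha(x,y,w)\,\alpha(y,z,w).
\end{equation}
Two factor sets are \emph{equivalent} if their quotient is $\beta(x,y)\beta(y,z)\beta(x,z)^{-1}$ for some equivariant $\beta:X^2\to L^\times$.

The ring $\B(L,G,\alpha)$ consists of the equivariant maps $f:X^2\to L$ that are supported on finitely many $G$-orbits, with product
\[
(ff')(x,z)=\sum_{y\in X}\alpha(x,y,z)f(x,y)f'(y,z).
\]
\end{defn}

The support condition says that each row of $f$ has finitely many nonzero entries. So the product is well defined, and it is associative by \eqref{cocycle}. We identify $a\in K$ with the diagonal matrix $(x(a))_{x\in X}$. Then
\[
(afb)(x,y)=x(a)f(x,y)y(b)\qquad(a,b\in K),
\]
so the bimodule structure does not depend on $\alpha$.

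\begin{prop}\label{brauer}
Let $\B=\B(L,G,\alpha)$.
\begin{enumerate}
\item Taking supports identifies the $K$-subbimodules of $\B$ with the $G$-invariant subsets of $X^2$. The subrings containing $K$ correspond to the invariant preorders.
\item $\B$ is a simple algebraic extension of $K$, of dimension $|X|$ and with center $L^G$. It is minimal if and only if $G$ is strongly primitive.
\item Two such rings are $K$-isomorphic if and only if their Galois data are equal and their factor sets are equivalent.
\end{enumerate}
\end{prop}

\begin{proof}
For an orbit $O\subseteq X^2$, let $M_O$ be the bimodule of elements supported on $O$. Take $(x,y)\in O$. The stabilizer of $x$ is $\Gal(L/x(K))$, so the stabilizer of $(x,y)$ has fixed field $x(K)y(K)$. Evaluation at $(x,y)$ therefore identifies $M_O$ with this field.

The field $x(K)y(K)$ is a finite separable extension of $x(K)$, whose embeddings over $x(K)$ correspond to the points $y'$ with $(x,y')\in O$. Being finite over $x(K)$, it is generated as a ring by $x(K)$ and $y(K)$. Thus $M_O$ is a simple bimodule. Summing over the orbits, we obtain an isomorphism
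\begin{equation}\label{rows}
L\otimes_{x}\B\longrightarrow\bigoplus_{y\in X}L,\qquad \omega\otimes f\longmapsto(\omega f(x,y))_y,
\end{equation}
where $K$ acts on $L$ through $x$. Right multiplication by $a\in K$ acts on the $y$th summand as $y(a)$. Hence the $M_O$ are pairwise nonisomorphic, and every subbimodule is a sum of some of them.

Suppose $(x,y)\in O$ and $(y,z)\in O'$, and take nonzero $f\in M_O$ and $f'\in M_{O'}$. Then
\[
(faf')(x,z)=\sum_{y'}\alpha(x,y',z)f(x,y')f'(y',z)\,y'(a).
\]
The coefficient of $y(a)$ is nonzero, so by independence of characters the sum is nonzero for some $a\in K$. Thus the support of $M_OM_{O'}$ is exactly the composite relation of $O$ and $O'$. This proves (1).

A nonzero ideal contains some $M_O$. Multiplying by the bimodule of the transposed orbit shows that it contains $K$, so $\B$ is simple. The remaining claims in (2) follow from (1), from \eqref{rows}, and from the formula for $afb$.

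For (3), note that \eqref{rows} recovers $X$ as the set of characters of $K$ on $\Omega\otimes_K\B$. Hence $\B$ determines $L$ and $G$. A bimodule automorphism preserves each $M_O$, and so it is entrywise multiplication by an equivariant map $\beta:X^2\to L^\times$. By \eqref{rows}, it carries the product defined by $\alpha$ to the product defined by $\alpha'$ exactly when
\[
\beta(x,z)\alpha(x,y,z)=\alpha'(x,y,z)\beta(x,y)\beta(y,z)
\]
for all $x,y,z$.
\end{proof}

\section{Simple minimal extensions of fields}\label{main}

Throughout this section, $S$ is a noncommutative simple minimal extension of a field $K$. Then $C_S(K)=K$, so we can fix an element $c\in K$ that is not central in $S$. By minimality, $C_S(c)=K$. Put
\[
\Delta(s)=sc-cs .
\]
This is a $K$-bimodule endomorphism of $S$ with kernel $K$. The argument divides according to whether $\Delta$ is injective on $S/K$.

\begin{lemma}\label{unipotent}
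If $\Delta(s)\in K$ for some $s\notin K$, then $S$ is of class {\rm(D)} or {\rm(D$_p$)}.
\end{lemma}

\begin{proof}
The element $z=\Delta(s)^{-1}s$ satisfies $[z,c]=1$. For $a\in K$ we have $\Delta([z,a])=[\Delta(z),a]=0$, so $\delta(a)=[z,a]$ lies in $K$. Thus $\delta$ is a derivation of $K$ with $\delta(c)=1$. By minimality, $S$ is a quotient of $K[z;\delta]$. In characteristic zero that ring is simple, and we are done.

In characteristic $p$ we have $[z^p,c]=\delta^p(c)=0$, so $b=z^p$ lies in $K$. It follows that $\delta^p=0$ and $\delta(b)=0$. So $S$ is a quotient of $K[z;\delta]/(z^p-b)$, which is simple by Lemma~\ref{diff}.
\end{proof}

For the next three lemmas, assume that $S$ is algebraic and that $\Delta$ is injective on $S/K$. Then $\Delta$ is locally finite as a left $K$-linear operator, and its generalized kernel is $K$. Fitting's lemma gives a bimodule decomposition
\[
S=K\oplus S',\qquad S'=\Delta(S),
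\]
with $\Delta$ bijective on $S'$. Let $E:S\to K$ be the projection.

\begin{lemma}\label{expectation}
If $E(sS)=0$, then $s=0$.
\end{lemma}

\begin{proof}
The set $N=\{s:E(sS)=0\}$ is a right ideal contained in $S'$, and $KN\subseteq N$. If $N\neq0$, then $K+N=S$. This makes $N$ a proper nonzero two-sided ideal, which is impossible.
\end{proof}

For an embedding $x:K\to\Omega$, let $V^x=\Omega\otimes_xS$. This is an $(\Omega,S)$-bimodule on which $K$ acts, from the right, by locally finite operators. The following lemma is the key step.

\begin{lemma}\label{lines}
The bimodule $V^x$ is simple. Moreover, it is a direct sum of lines on which $K$ acts through pairwise distinct embeddings $K\to\Omega$.
\end{lemma}

\begin{proof}
Write $V=V^x$, and let $W$ be a nonzero subbimodule. Take $w=\sum_{i=1}^n\omega_i\otimes s_i\in W$, with the $s_i$ left independent over $K$ and $\omega_1\ne0$. The map
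\[
S\to K^n,\qquad t\mapsto(E(s_it))_i,
\]
is right $K$-linear. By Lemma~\ref{expectation}, its image lies in no hyperplane, so it is onto. Hence there is $t$ for which $wt$ has a nonzero component in $\Omega\otimes1$.

The operator $v\mapsto vc-x(c)v$ is $1\otimes\Delta$. It is locally finite, zero on $\Omega\otimes1$, and bijective on $\Omega\otimes S'$. Since it preserves $W$, that component lies in $W$. Thus $1\otimes 1\in W$, and $W=V$.

Now decompose $V$ into the generalized eigenspaces $V(\gamma)$ of right multiplication by $c$. Fix $\gamma\in\Omega$ with $V(\gamma)\ne0$. Let $\pi$ be the projection onto $V(\gamma)$, and let $T$ be the operator $w\mapsto wc-\gamma w$. Choose any $v\ne0$ with $Tv=0$, and put $U=\Omega vK$. Then $TU=0$, and consequently
\begin{equation}\label{intertwine}
u\,\Delta(t)=T(ut)\qquad(u\in U,\ t\in S).
\end{equation}

We claim that $\pi(vs)=0$ for every $s\in S'$. Since $\Delta$ is locally finite and invertible on $S'$, there is a relation
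\[
s=\sum_{i=1}^m a_i\Delta^i(s)\qquad(a_i\in K).
\]
Let $B$ be the subring generated by the $a_i$. The space $U_0=\Omega vB$ is finite-dimensional, and hence so is $Y=\pi(U_0s)$. For $u\in U_0$, equation \eqref{intertwine} gives
\[
\pi(us)=\sum_{i=1}^mT^i\pi(ua_is).
\]
Therefore $Y\subseteq\sum_{i\ge1}T^iY$. But some power of $T$ annihilates $Y$, and if $T^nY=0$ with $n\geq 1$, this inclusion gives $T^{n-1}Y=0$. So $Y=0$, and the claim follows.

By simplicity, $V=\Omega vS=U+\Omega vS'$. Applying $\pi$, we obtain $V(\gamma)=\Omega vK$. In particular $T$ vanishes on $V(\gamma)$, so this equality holds for \emph{every} nonzero $v\in V(\gamma)$.

Each $a\in K$ has an eigenvector $v$ in $V(\gamma)$, and so acts as a scalar on $\Omega vK=V(\gamma)$. Thus $V(\gamma)$ is a line. The characters of these lines are distinct, since they differ at $c$.
\end{proof}

Let $X_x$ be the set of characters of $K$ that occur in $V^x$, and put $X=X_\iota$. Note that $\iota\in X$.

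\begin{lemma}\label{datum}
There is a Galois datum $(L,G)$ whose set of embeddings is $X$. Moreover, for all $x,y\in X$, we have $X_x=X$, and there is a nonzero additive map $\varphi:S\to x(K)y(K)$ satisfying
\begin{equation}\label{functional}
\varphi(asb)=x(a)\varphi(s)y(b)\qquad(a,b\in K).
\end{equation}
\end{lemma}

\begin{proof}
Let $x\in X$, and let $v$ span the corresponding line in $V^\iota$. Then $\omega\otimes s\mapsto\omega vs$ is a nonzero bimodule map $V^x\to V^\iota$. By Lemma~\ref{lines} it is an isomorphism, so $X_x=X$.

For $s\in S$, the element $1\otimes s$ lies in a finite sum of the lines of Lemma~\ref{lines}. So $A_s$ is finite-dimensional, and $\Omega\otimes_KA_s$ is a product of copies of $\Omega$. Hence $A_s$ is a finite product of finite separable extensions of $K$. It follows that $S$ is a direct sum of simple bimodules, each isomorphic to a quotient field $A$ of $K\otimes K$ that is finite and separable over $K\otimes1$.

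The characters occurring in $\Omega\otimes_xA$ are the maps $b\mapsto\psi(1\otimes b)$, where $\psi:A\to\Omega$ runs over the embeddings with $\psi(a\otimes1)=x(a)$. Since $X_x=X$, each pair $x,y\in X$ arises in this way from a summand $A$. The corresponding $\psi$ maps $A$ onto $x(K)y(K)$. Composing it with the projection onto that summand gives $\varphi$. We also see that
\begin{equation}\label{finite}
x(K)y(K)\text{ is finite and separable over }x(K).
\end{equation}

Taking $y=\iota$ in \eqref{finite} shows that $\Omega$ is an algebraic closure of $x(K)$. So each $x\in X$ extends to an automorphism $g$ of $\Omega$. For any such extension, $g\otimes1:V^\iota\to V^x$ is a semilinear bijection that commutes with $S$. Hence
\[
gX=X_x=X.
\]

Let $L$ be the field generated by the $y(K)$, for $y\in X$. It is separable over $K$ by \eqref{finite}. It is stable under every $g$ as above, in particular under the $K$-automorphisms of $\Omega$, so it is Galois over $K$.

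Let $G$ be the group of automorphisms of $L$ that preserve $X$. We have just shown that $G$ contains $\Gal(L/K)$ and is transitive on $X$. The orbits of $\Gal(L/K)$ on $X$ are finite by \eqref{finite}.
\end{proof}

We can now prove the theorem stated in the introduction.

\begin{thm}\label{classification}
The simple algebraic minimal extensions of a field $K$ are, up to $K$-isomorphism, precisely the rings of the four disjoint classes {\rm(F)}, {\rm(D)}, {\rm(D$_p$)} and {\rm(G)}. The line $K\delta$, the datum $(L,G)$, and the equivalence class of $\alpha$ are determined by the extension.
\end{thm}

\begin{proof}
Lemma~\ref{diff} and Proposition~\ref{brauer} show that the listed rings have the required properties, and they give the uniqueness statements. Only the rings of class (F) are commutative. Those of class (G) are semisimple as $K$-bimodules, while those of classes (D) and (D$_p$) are not. So the classes are disjoint.

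Conversely, a commutative simple minimal extension is of class (F), by \cite[Lemme 1.2]{FO}. In view of Lemma~\ref{unipotent}, it remains to treat the situation of Lemmas~\ref{expectation}--\ref{datum}.

In each $G$-orbit on $X^2$, choose a pair $(x,y)$ and a map $\varphi_{x,y}$ as in Lemma~\ref{datum}. On the diagonal orbit, choose $\varphi_{\iota,\iota}=E$. For $g\in G$, set
\[
\varphi_{gx,gy}=g\circ\varphi_{x,y}.
\]
This is well defined, because the stabilizer of $(x,y)$ fixes $x(K)y(K)$ pointwise.

By \eqref{functional}, $\varphi_{x,y}$ extends to a linear functional on $V^x$ that is nonzero on the line with character $y$ and vanishes on the other lines. In particular, every map $S\to\Omega$ that is additive and satisfies \eqref{functional} is a scalar multiple of $\varphi_{x,y}$. Also, for each $x$ the map
\begin{equation}\label{coords}
L\otimes_xS\longrightarrow\bigoplus_{y\in X}L,\qquad\omega\otimes s\longmapsto(\omega\varphi_{x,y}(s))_y,
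\end{equation}
is bijective, since it becomes so over $\Omega$.

Thus $\Phi(s)=(\varphi_{x,y}(s))_{x,y}$ defines an injective bimodule map from $S$ to the bimodule underlying $\B(L,G,1)$. The support of its image is all of $X^2$, so $\Phi$ is onto by Proposition~\ref{brauer}(1).

Fix $x$, and let $(e_y)$ be the basis of $L\otimes_xS$ given by \eqref{coords}. Then $e_ya=y(a)e_y$ for $a\in K$, and $1\otimes s=\sum_y\varphi_{x,y}(s)e_y$. The map $t\mapsto\varphi_{x,z}(e_yt)$ takes values in $L$ and satisfies \eqref{functional} for the pair $(y,z)$. So it equals $\alpha(x,y,z)\varphi_{y,z}$ for some $\alpha(x,y,z)\in L$. This scalar is nonzero, because $\Omega e_yS=V^x$ by Lemma~\ref{lines}. We obtain
\begin{equation}\label{product}
\varphi_{x,z}(st)=\sum_{y\in X}\alpha(x,y,z)\,\varphi_{x,y}(s)\,\varphi_{y,z}(t).
\end{equation}

By \eqref{coords}, the coefficients in \eqref{product} are uniquely determined. Applying $g\in G$ to this equation therefore shows that $\alpha$ is equivariant. Since $\varphi_{x,x}(1)=1$ and $\varphi_{x,y}(1)=0$ for $x\ne y$, the substitutions $s=1$ and $t=1$ give $\alpha(x,x,z)=\alpha(x,z,z)=1$. Finally, expand $\varphi_{x,w}((st)u)$ and $\varphi_{x,w}(s(tu))$ by \eqref{product}. Comparing coefficients, by two applications of \eqref{coords}, gives \eqref{cocycle}.

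So $\alpha$ is a factor set, and $\Phi:S\to\B(L,G,\alpha)$ is a $K$-isomorphism of rings. By Proposition~\ref{brauer}(2), $G$ is strongly primitive.
\end{proof}

Combining this with Theorem~\ref{reduction} and Proposition~\ref{small} gives a statement with no hypothesis on the bimodule structure.

\begin{cor}\label{smallclass}
If $K$ is uncountable, then every simple minimal extension of $K$ of dimension less than $|K|$ is of class {\rm(F)}, {\rm(D)}, {\rm(D$_p$)} or {\rm(G)}.
\end{cor}

\section{Examples and consequences}\label{examples}

A field of characteristic zero that is not algebraic over $\mathbb{Q}$ has a nonzero derivation. Lemma~\ref{diff} therefore already gives it a non-artinian simple minimal extension. Class (G) supplies many more, and does so in every characteristic.

\begin{prop}\label{realize}
Let $k$ be a field. Let $G$ be a strongly primitive group of permutations of a set $X$, with finite suborbits, that is closed under pointwise convergence. Then $G$ is the group of a minimal extension of class {\rm(G)} of some field $K\supseteq k$. If $X$ is infinite, the extension can be chosen non-artinian.
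\end{prop}

\begin{proof}
Let $G$ permute the variables of $L=k(t_x:x\in X)$. Let $H$ be the stabilizer of a point $x_0$, and put $K=L^H$. The group $H$ is compact, and it acts faithfully on $L$ with open stabilizers. So $L/K$ is Galois with group $H$. Since $t_{x_0}\in K$, the fields $g(K)$ generate $L$. Thus $(L,G)$ is a Galois datum, whose set of embeddings is $G/H=X$. Take $S=\B(L,G,1)$.

Identify $a\in K$ with the column vector $(x(a))_{x\in X}$. The equivariant column vectors are exactly those of this form, so $K$ is a left $S$-module under matrix multiplication. It is a simple module, and its endomorphism ring is the center $F=L^G$ of $S$. If $S$ is artinian, then $[K:F]$ is finite. In that case $X$, being a set of $F$-embeddings of $K$ in $L$, is finite.
\end{proof}

\begin{example}
Let $G$ be the group of automorphisms of a regular tree of finite degree at least $3$ that preserve its bipartition, and let $X$ be one of the two classes of vertices. The orbits on $X^2$ are given by distance, so they are symmetric. An invariant preorder other than equality contains all pairs at some distance $2n>0$. It then contains the pairs at distance $2$, and hence all pairs. So Proposition~\ref{realize} applies.

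It also applies to one of Ol'shanskii's Tarski monsters \cite{Ol}, acting on the cosets of a subgroup of prime order. A structure theory for the closed primitive groups with finite suborbits is given by S.~M.~Smith \cite{SS}.
\end{example}

\begin{example}
Let $\ell$ be a prime and $L$ the field of modular functions of $\ell$-power level. The group $G=\mathrm{PSL}_2(\mathbb{Q}_\ell)$ acts on $L$, and the fixed field of $H=\mathrm{PSL}_2(\ZZ_\ell)$ is $\CC(j)$; see \cite[Chapter 6]{Sh}. The set $G/H$ is one class of vertices of a regular tree, and the orbits on pairs are again given by distance. So the rational function field $\CC(j)$ is a maximal subring of a non-artinian simple ring. As a bimodule, this ring is the direct sum of the function fields of the curves $X_0(\ell^{2n})$, for $n\geq0$.
\end{example}

For some fields the classification leaves very few possibilities. We use the Artin--Schreier theorem: a nontrivial finite group of automorphisms of an algebraically closed field has order $2$, and its fixed field is real closed.

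\begin{cor}
Let $S$ be a simple minimal extension of a field $K$, with $\dim_KS<|K|$.
\begin{enumerate}
\item If $K=\CC$, then $S$ is $\CC[z;\delta]$ for a nonzero derivation $\delta$, or else $S$ is $M_2(F)$ or the division ring of Hamilton quaternions over $F$, where $F$ is a real closed subfield of index $2$.
\item If $K=\RR$, then $S$ is $\CC$, or $\RR[z;\delta]$ for a nonzero derivation $\delta$.
\item $K$ is not an uncountable algebraically closed field of positive characteristic.
\end{enumerate}
In particular, no such extension of $\RR$ or $\CC$ is a matrix ring, of any size, over a centrally infinite division ring.
\end{cor}

\begin{proof}
By Corollary~\ref{smallclass}, and because perfect fields of positive characteristic have no nonzero derivations, only class (G) needs discussion.

If $L=K$, then $H$ is trivial. So $G$ has no proper nontrivial submonoid, and it is cyclic of prime order. For $K$ algebraically closed, this forces characteristic zero and $|G|=2$. Then $S$ is a quaternion algebra over the real closed field $K^G$. This proves (1) and (3). For $K=\RR$, the case $L=K$ is impossible, since $\RR$ has no nontrivial automorphisms.

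It remains to exclude $K=\RR$ with $L=\CC$. Here $|H|=2$. As $G$ is faithful on $G/H$, the subgroup $H$ is not normal. Being maximal, $H$ generates $G$ together with one of its conjugates, so $G$ is dihedral. No subgroup of order $2$ is maximal in the infinite dihedral group. Thus $G$ is a finite group of automorphisms of $\CC$ of order greater than $2$, a contradiction.
\end{proof}

\section{Minimal extensions of PI algebras}\label{pi}

We need three known facts about a prime algebra $S$ over a field $k$.

\begin{enumerate}
\item[(a)] If $S$ is PI and its center is a field, then $S$ is simple and finite-dimensional over its center \cite{Ro}.
\item[(b)] If $S$ contains an element algebraic over $k$ whose centralizer is PI, then $S$ is PI \cite{MS}.
\item[(c)] Let $C$ be the extended centroid of $S$, and $Q=SC$ its central closure. If a nonzero right ideal $A$ of $S$ is PI, then $AC=eQ$ for an idempotent $e\in\soc Q$ with $\dim_CeQe$ finite \cite{Le}.
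\end{enumerate}

We take all identities to be multilinear, and we recall that an extension of one PI algebra by another is PI.

\begin{thm}\label{pithm}
Let $S$ be a $k$-algebra with $\dim_kS<|k|$, and let $R$ be a maximal subalgebra of $S$. If $R$ is PI, then so is $S$.
\end{thm}

\begin{proof}
We may factor out the largest ideal of $S$ contained in $R$. Then $S/I$ is a quotient of $R$ for every nonzero ideal $I$. If $IJ=0$ for nonzero ideals $I$ and $J$, then $S/(I\cap J)$ is PI and $(I\cap J)^2=0$, so $S$ is PI. We may therefore assume that $S$ is prime.

Suppose first that $R$ contains a nonzero one-sided ideal of $S$, say a right ideal $A$. Replacing $A$ by $RA$, we may assume that $RA\subseteq A$. The idealizer $\{s:sA\subseteq A\}$ contains $R$, and it is not $S$, since $A$ is not two-sided. So it equals $R$. In particular, $R$ contains the left annihilator of $A$.

Take $Q$ and $e$ as in (c), and choose a nonzero ideal $J$ of $S$ with $Je\subseteq S$. Then $J(1-e)$ lies in $S$ and annihilates $A$, so it is PI. Its $C$-span is therefore PI, and contains $(\soc Q)(1-e)$. Now $Q$ is primitive with nonzero socle, and $e$ has finite rank. If $Q$ were not artinian, then $(1-e)(\soc Q)(1-e)$ would contain matrix rings of all sizes. Hence $Q$ is simple artinian. Since $eQe$ is finite-dimensional over $C$, so is $Q$, and $S$ is PI.

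From now on, assume that $R$ contains no nonzero one-sided ideal of $S$. Then
\begin{equation}\label{both}
S=R+PS=R+SP
\end{equation}
for every nonzero ideal $P$ of $R$. It follows that $R$ is prime, since $P'P=0$ gives $P'S=P'(R+PS)\subseteq R$. Let $Z$ be the center of $R$.

Suppose that $Z$ is algebraic over $k$. Then $Z$ is a field, and by (a), $R$ is a central simple $Z$-algebra. If some $c\in Z$ is not central in $S$, then $C_S(c)=R$, and (b) applies. Otherwise $S=R\otimes_ZC_S(R)$, and $Z$ is a maximal subring of $C_S(R)$. The latter ring is then commutative, so $S$ is PI.

Finally, suppose that $c\in Z$ is transcendental over $k$. By \eqref{both}, the $k[c]$-module $S/R$ is divisible on each side. A divisible $k[c]$-module that is not torsion contains a copy of $k(c)$, which has dimension at least $|k|$. So $S/R$ is torsion on the left.

Let $T$ be the left $k[c]$-torsion submodule of $S$. It is a right ideal with $RT\subseteq T$, and $T\cap R=0$ because $R$ is prime. Suppose that $T\ne0$. Then $S=R\oplus T$, so $T$ is an ideal. By \eqref{both}, $T=Tf$ for every nonzero $f\in k[c]$. Given $t\in T$, choose such an $f$ with $ft=0$. Then $Tt=Tft=0$. Thus $T^2=0$, contrary to primeness. So $T=0$.

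For $s\in S$, choose a nonzero $f\in k[c]$ with $fs\in R$. Then $f[c,s]=[c,fs]=0$, and hence $[c,s]=0$. Thus $c$ is central in $S$, and $S$ embeds in the PI algebra $R\otimes_{k[c]}k(c)$.
\end{proof}

The inequality in Theorem~\ref{pithm} cannot be weakened. If $\operatorname{char}k=0$, then $k(t)[z;d/dt]$ has dimension $|k|$ and is not PI. By Lemma~\ref{diff}, it has the commutative maximal subalgebra $k(t)$.

We end with the two points that our methods do not reach. By Theorem~\ref{classification}, a centrally infinite artinian simple minimal extension of a field must be either non-algebraic, or of class (G) with $X$ infinite.

\begin{q}
Can a ring of class {\rm(G)} with $X$ infinite be artinian? The proof of Proposition~\ref{realize} shows that the factor set would have to be nontrivial.
\end{q}

\begin{q}
Which fields have a simple minimal extension that is not algebraic? Bergman's example in \cite[Section 6]{DM}, built on the bimodule $K\otimes_FK$, is a non-algebraic minimal extension that is prime but not simple.
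\end{q}

\end{document}
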